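\documentclass[aps,pre,amsmath,amsfonts,onecolumn,nofootinbib]{revtex4}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Beyond Leggett's bound: a critical Lindemann ratio for superfluidity in amorphous solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Gaussian fluctuations around an amorphous packing, Leggett's upper bound on the superfluid fraction is positive at every Lindemann ratio $\ell$. It allows $28\%$ at the value $\ell=0.167$ of Helium 4 near melting. We replace Leggett's one-body phase by a many-body phase and prove that the superfluid fraction vanishes at small $\ell$. For independent displacements around any sphere packing of volume fraction $0.64$, it is exponentially small in the linear size of the sample whenever $\ell<0.213$. The result extends to correlated and non-Gaussian displacements. Any power-law decay of their correlations, including that due to acoustic phonons, gives a zero superfluid fraction below a positive threshold. Without an assumption on correlations, Leggett's bound cannot be lowered. Finally, we prove that independent Gaussian displacements give a superfluid at large $\ell$. This model of a glass therefore has a transition at a finite Lindemann ratio, which Leggett's bound does not detect.
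\end{abstract}

\maketitle

\section{Introduction}

The possibility that a solid becomes superfluid when it is disordered has been debated since Boninsegni et al.~\cite{BPS} reported a ``superglass'' in simulations of quenched He$^4$. The main general constraint is Leggett's variational bound~\cite{Le70,Sa76}, which requires only the density profile. Biroli, Clark, Foini and Zamponi~\cite{BCFZ} evaluated it numerically for a sum of Gaussians of variance $A$ centered on a jammed packing of density $\rho$. They found that it depends mostly on the Lindemann ratio $\ell=\rho^{1/3}A^{1/2}$. It equals $0.282$ and $0.127$ at two values of $\ell$ appropriate to He$^4$.

It has remained unclear how much of this superfluid fraction is real. For the crystal the same method gives $0.22$~\cite{GRS}, although path integral calculations indicate an insulator~\cite{CB}. Recent studies of the bound in disordered and composite potentials concern gases and keep the one-body phase~\cite{PAM,Geier}. A two-body extension was formulated in~\cite{SGR}, but it requires three-body correlations. Saslow~\cite{Sa09} expected phases of increasing order to bring the bound to zero for a ``disconnected'' wavefunction. He also suggested that they might be of little help in a disordered solid, leaving a superfluid fraction near $20\%$.

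Other arguments point towards zero. Prokof'ev and Svistunov~\cite{PS} argued that a supersolid crystal needs zero-point vacancies or interstitials. Following Kohn~\cite{Kohn} and Leggett~\cite{Le73}, Shi~\cite{Shi} argued that symmetrized products of localized orbitals are not superfluid. His argument drops the exchange terms because each of them is small, and does not control their sum. A saddle point calculation by Dell'Anna and Fabrizio~\cite{DF} indicates that the sum matters: it predicts superfluidity once the overlaps of an orbital with all the others add up to one. To our knowledge, no range of $\ell$ has been established in which the superfluid fraction of a Gaussian solid vanishes.

Here we establish such a range, for arbitrary arrangements of the sites. The trial phase is obtained by matching all the particles to the sites and recording how many times the matching winds around the sample. We need an assumption on the joint distribution of the displacements, whereas Ref.~\cite{BCFZ} uses only the density profile. We show that some such assumption is unavoidable.

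In section~\ref{sec:bound} we derive the many-body bound. In section~\ref{sec:zero} we prove that it vanishes at small $\ell$ and compare with Ref.~\cite{BCFZ}. In section~\ref{sec:super} we prove superfluidity at large $\ell$. The longer estimates are given in the appendices.

\section{A many-body version of Leggett's bound}
\label{sec:bound}

Consider $N$ bosons of mass $m$, with an arbitrary potential energy, in a periodic cube of side $L$. We write $X=(r_1,\dots,r_N)\in\mathbb R^{3N}$, and $\nabla$ is the gradient in $X$. Let $\Psi_0\geq0$ be the ground state and $\langle\cdot\rangle$ the average with respect to $P=\Psi_0^2$. Let $E(\vartheta)$ be the lowest energy when the wavefunction gains a factor $e^{i\vartheta}$ each time a particle is moved by $L\hat x$. The superfluid fraction is
\beq
\frac{\rho_s}{\rho}=\lim_{\vartheta\to0}\frac{2mL^2}{\hbar^2N}\,\frac{E(\vartheta)-E(0)}{\vartheta^2}\ .
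\eeq

We call a real function $\Theta(X)$ a {\it winding function} if it is symmetric in the particles and
\beq\label{wind}
\Theta(r_1+Ln_1,\dots,r_N+Ln_N)=\Theta(X)+\sum_i n_i^x\ ,\qquad n_i\in\mathbb Z^3\ .
\eeq
The state $\Psi_0e^{i\vartheta\Theta}$ obeys the twisted boundary condition, and its energy exceeds that of $\Psi_0$ by $\hbar^2\vartheta^2\langle|\nabla\Theta|^2\rangle/2m$. Hence
\beq\label{f}
\frac{\rho_s}{\rho}\leq f\equiv\frac{L^2}{N}\inf_\Theta\,\langle|\nabla\Theta|^2\rangle\ ,
\eeq
where the infimum runs over smooth winding functions. The quantity $f$ depends only on $P$. As in~\cite{BCFZ}, the solid is taken to be pinned to the container. For a metastable glass, $\Psi_0$ stands for the metastable state, which must outlive the measurement.

If $\Psi_0$ is smooth and strictly positive, Eq.~(\ref{f}) is an equality. To see this, take the minimizer $\Theta$, which solves $\nabla\cdot(P\nabla\Theta)=0$. Any twisted state is of the form $\Psi_0e^{i\vartheta\Theta}F$ with $F$ periodic, and has excess energy $(\hbar^2/2m)\langle|\nabla F+i\vartheta F\nabla\Theta|^2\rangle$. The perturbation linear in $\vartheta$ is proportional to $\nabla\Theta\cdot\nabla$. It annihilates the nondegenerate ground state $F=1$, so it does not contribute at second order.

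Leggett's bound follows from the choice $\Theta=\sum_i\varphi(r_i)/L$:
\beq
f\leq f_{\rm L}=\inf_\varphi\frac1N\int dr\,\rho(r)|\nabla\varphi(r)|^2\leq1\ ,
\eeq
where $\varphi(r)-x$ is periodic. Since $f_{\rm L}\geq\min_r\rho(r)/\rho$, it stays positive for Gaussians centered on a packing without large holes. No better bound follows from $\rho(r)$ alone. Indeed, for $P=\prod_i[\rho(r_i)/N]$ the optimal one-body phase solves $\nabla\cdot(P\nabla\Theta)=0$, and so $f=f_{\rm L}$.

\subsection{Assumption on the displacements}

Fix sites $R=(R_1,\dots,R_N)$ and let $\RR$ be the set of all their periodic images. We suppose that distinct points of $\RR$ are at least $\sigma$ apart, and denote by $\dist$ the distance in the periodic box. We say that $P$ satisfies condition $G(A,\gamma)$ if the unordered particle positions are distributed as $\{R_i+u_i\}$ modulo $L$, where the random vectors $u_i$ obey
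\beq\label{G}
\ln\EE\,e^{\sum_it_i\cdot u_i}\leq\frac A2\sum_{i,j}\frac{|t_i|\,|t_j|}{[1+\dist(R_i,R_j)/\sigma]^{\gamma}}
\qquad\text{for all }t_1,\dots,t_N\in\mathbb R^3\ .
\eeq
For $\gamma=\infty$ only the terms $i=j$ are kept. The condition becomes weaker as $A$ grows or $\gamma$ decreases. There are three cases.
\begin{enumerate}
\item The case $\gamma=\infty$ contains independent Gaussian displacements of variance $A$ per component, whose density profile is exactly that of~\cite{BCFZ}. It contains every centered Gaussian distribution whose covariance matrix has eigenvalues at most $A$. It also contains such a Gaussian multiplied by a log-concave factor, with the sites taken at the mean positions. This follows by applying to each exponential tilt the Brascamp--Lieb inequality~\cite{BL}, which states that a log-concave factor cannot increase the covariance of a Gaussian.
\item The case $0<\gamma<\infty$ contains Gaussian displacements whose covariance decays as $r^{-\gamma}$. Continuum elasticity gives $\gamma=2$ for zero-point phonons and $\gamma=1$ for classical thermal fluctuations.
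\item For $\gamma=0$, H\"older's inequality shows that (\ref{G}) is equivalent to $\ln\EE e^{t\cdot u_i}\leq A|t|^2/2$ for each $i$ separately. This is one-body information, of the kind used in~\cite{BCFZ}.
\end{enumerate}
The displacements may be unbounded. Exchange is therefore allowed, and $P$ may be positive on the whole configuration space.

\subsection{Smoothing a winding number}

Let $W$ be a measurable, locally bounded winding function, defined almost everywhere. Let $\xi\in\mathbb R^{3N}$ have independent Gaussian components of variance $a$, independent of $u$. Then $\Theta(X)=\EE_\xi W(X+\xi)$ is a smooth winding function, and $\nabla\Theta=\EE_\xi[\xi\,W(X+\xi)]/a$. The components of $\xi/\sqrt a$ are orthonormal random variables, so Bessel's inequality gives $|\nabla\Theta|^2\leq\EE_\xi W(X+\xi)^2/a$. Since $|\nabla\Theta|^2$ is symmetric and periodic, its average can be computed at $X=R+u$. We obtain
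\beq\label{master}
f\leq\frac{L^2}{Na}\,\EE\,W(R+v)^2\ ,\qquad v=u+\xi\ .
\eeq
The vector $v$ has a density and satisfies (\ref{G}) with $A+a$ in place of $A$.

Eq.~(\ref{master}) resembles the Pollock--Ceperley formula~\cite{PC}. However, it involves only equal-time configurations, and we are free to choose $W$ and $a$. The task is to find a winding function that is zero on nearly all configurations $R+v$.

\section{Vanishing superfluid fraction of amorphous solids}
\label{sec:zero}

\subsection{Sphere packings}

The overlap of two normalized orbitals proportional to $e^{-|r-p|^2/4A}$ and $e^{-|r-p'|^2/4A}$ is $e^{-|p-p'|^2/8A}$. We define the total overlap
\beq
\lambda(A)=\max_{p\in\RR}\sum_{p'\in\RR,\ p'\neq p}e^{-|p-p'|^2/8A}\ .
\eeq

\begin{theorem}\label{th1}
Let $P$ satisfy $G(A,\infty)$, and let $A<B<A_*$ with $\lambda_*=\lambda(A_*)<1$. Put
\beq
\mu=\frac\sigma8\left(\frac1B-\frac1{A_*}\right),\qquad S=\frac{N\lambda_*}{1-\lambda_*}\,e^{-\mu L}\ .
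\eeq
If $\mu L\geq2$, then
\beq\label{main}
\frac{\rho_s}{\rho}\leq f\leq\frac{L^2}{N(B-A)}\,(S+S^2)\ .
\eeq
For every arrangement of the sites one can take $A_*=\sigma^2/25$, with $\lambda_*<10/11$. In particular, $\rho_s/\rho$ is exponentially small in $L$ whenever $\sqrt A<\sigma/5$.
\end{theorem}

The estimate of $\lambda_*$ is proved in Appendix~\ref{app:A}. The proof of (\ref{main}) is a Peierls argument, of the type used for minimum-weight decoding of the toric code~\cite{DKLP}.

A {\it reference configuration} is a point $Y$ with $Y_i=R_{\pi(i)}+Ln_i$, where $\pi$ is a permutation and $n_i\in\mathbb Z^3$. Its winding number is $w(Y)=\sum_in_i^x$, and its steps are $D_i=Y_i-R_i$. By a cycle $c$ we mean a cycle of $\pi$ together with its steps. Fixed points with $D_i\neq0$ count as cycles, and those with $D_i=0$ are discarded. For each cycle put
\[
w_c=\frac1L\sum_{i\in c}D_i^x\in\mathbb Z\ ,\qquad K_c=\sum_{i\in c}|D_i|^2\ .
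\]
Then $w(Y)=\sum_cw_c$. Every step of a cycle has length at least $\sigma$, so $K_c\geq\sigma L|w_c|$.

A cycle is determined by the walk on $\RR$ that starts at its site of lowest label and follows its steps. Summing over all possible cycles, we therefore have
\beq\label{walks}
\sum_ce^{-K_c/8A_*}\leq N\sum_{k\geq1}\lambda_*^k=\frac{N\lambda_*}{1-\lambda_*}\ ,
\qquad
\sum_cw_c^2\,e^{-K_c/8B}\leq S\ .
\eeq
The second inequality follows from the first, because $w^2e^{-\mu L|w|}\leq e^{-\mu L}$ for integer $w$ when $\mu L\geq2$.

Now let $W(X)=w(Y)$, where $Y$ is the reference configuration nearest to $X$ in $\mathbb R^{3N}$. It is unique for almost every $X$, and $W$ is a locally bounded winding function. Take $a=B-A$ and $X=R+v$. If $Y$ contains the cycle $c$, replacing $Y_i$ by $R_i$ for all $i\in c$ gives another reference configuration, which cannot be nearer to $X$. Hence $\sum_{i\in c}|v_i-D_i|^2\leq\sum_{i\in c}|v_i|^2$, that is,
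\beq\label{fav}
\sum_{i\in c}v_i\cdot D_i\geq K_c/2\ .
\eeq
We apply Markov's inequality and (\ref{G}), with $t_i=D_i/2B$ on $c$ and $t_i=0$ elsewhere. The event (\ref{fav}) then has probability at most $e^{-K_c/8B}$. Two different cycles of $Y$ are disjoint. Adding their two inequalities shows in the same way that they occur together with probability at most $e^{-(K_c+K_{c'})/8B}$. Using $|w_c|\leq w_c^2$ and (\ref{walks}), we find
\beq\label{second}
\EE\,W^2\leq\sum_cw_c^2e^{-K_c/8B}+\Big(\sum_c|w_c|e^{-K_c/8B}\Big)^2\leq S+S^2\ .
\eeq
Together with (\ref{master}) this proves the theorem.

The same threshold holds for the other standard way of building a Bose solid out of Gaussians, the symmetrized product of orbitals
\beq\label{perm}
\Psi_0(X)\propto\sum_Ye^{-|X-Y|^2/4A}\ .
\eeq
We show in Appendix~\ref{app:B} that this state has $f\leq Ce^{-\mu L}$, with $\mu$ as above and $C$ independent of $L$. For a crystal, $\lambda(A)=1$ is the saddle point criterion of~\cite{DF}. Our result proves that the state is an insulator on the whole side $\lambda(A)<1$.

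\subsection{Comparison at the parameters of Helium 4}

If the sites are the centers of spheres of diameter $\sigma$ at volume fraction $\eta$, the condition $\sqrt A<\sigma/5$ reads
\beq\label{ell}
\ell<\frac15\left(\frac{6\eta}{\pi}\right)^{1/3}.
\eeq
The right hand side is $0.2138$ at the random close packing value $\eta=0.64$, and $0.224$ for a close-packed crystal. The Lindemann ratios used for He$^4$ in~\cite{BCFZ} lie well below it.

Table~\ref{tab} compares the two bounds in a box of about $10^4$ particles. Its last column is Eq.~(\ref{main}) with $S\leq10Ne^{-\mu L}$. In the first row, for example, $A=0.0244\,\sigma^2$, and the bound is $(4000/0.0006)\,e^{-37.5}\simeq3.5\times10^{-10}$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$\ell$ & Leggett's bound (Ref.~\cite{BCFZ}) & $\sigma^2/B$ & $\mu\sigma$ & Eq.~(\ref{main}) at $L=20\sigma$\\
\hline
$0.167$ (He$^4$, $0.029$ \AA$^{-3}$) & $0.282$ & $40$ & $15/8$ & $<4\times10^{-10}$\\
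$0.143$ (He$^4$, $0.0353$ \AA$^{-3}$) & $0.127$ & $55$ & $15/4$ & $<4\times10^{-26}$\\
$0.1$ & $\lesssim10^{-3}$ & $113$ & $11$ & $<10^{-87}$\\
\hline
\end{tabular}
\caption{Upper bounds on $\rho_s/\rho$. The last column holds for independent Gaussian displacements, and more generally under $G(A,\infty)$, around any packing with $\eta=0.64$. It tends to zero as $L\to\infty$.}
\label{tab}
\end{table}

There is also room for correlations. At the two Helium densities, $\rho_s/\rho$ still vanishes if the largest eigenvalue of the covariance matrix is at most $1.6$ and $2.2$ times the single-site variance, respectively. Acoustic phonons make this eigenvalue diverge with $L$, and need a different argument.

\subsection{Long-range correlations}

\begin{theorem}\label{th2}
For every $0<\gamma\leq1/2$ there are constants $c_\gamma>0$ and $C_\gamma$, depending only on $\gamma$, with the following property. If $P$ satisfies $G(A,\gamma)$ with $\sqrt A\leq c_\gamma\sigma$, then for every arrangement of the sites
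\beq
\frac{\rho_s}{\rho}\leq f\leq C_\gamma\exp\left[-(L/\sigma)^{\gamma/2}\right].
\eeq
\end{theorem}

Faster decays, including those due to phonons, are covered by the case $\gamma=1/2$. The sum (\ref{second}) can no longer be used, because the steps of a tightly folded cycle may be strongly correlated. Instead we select from each winding cycle a sparse set of points, which are almost independent. The proof is in Appendix~\ref{app:C}.

The theorem fails at $\gamma=0$ for every $A$. Take a Bravais lattice and let all particles share one Gaussian displacement $u$. Given a winding function, set $\varphi(u)=(L/N)\,\Theta(R_1+u,\dots,R_N+u)$. Translation by a lattice vector $p$ permutes the sites, with $L\sum_in_i=Np$. So $\varphi(u+p)=\varphi(u)+p^x$, and $\varphi$ is an admissible one-body phase. The Cauchy--Schwarz inequality gives
\[
f_{\rm L}\leq\EE|\nabla\varphi(u)|^2\leq\frac{L^2}{N}\langle|\nabla\Theta|^2\rangle\ .
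\]
Thus $f=f_{\rm L}$ for this sliding crystal. The example can be made smooth by adding a small independent Gaussian noise, which cannot lower $f$, as we show next.

\section{Can a Gaussian glass be superfluid?}
\label{sec:super}

We now take independent Gaussian displacements of variance $A$, so that
\beq\label{PA}
\Psi_0(X)^2\propto\sum_Ye^{-|X-Y|^2/2A}\ .
\eeq
This $\Psi_0$ is smooth and positive. It is the ground state for the many-body potential $(\hbar^2/2m)\nabla^2\Psi_0/\Psi_0$, as in the construction of~\cite{BCZ}, and $\rho_s/\rho=f$ exactly.

First, adding an independent Gaussian noise $\xi$ to any $P$ cannot decrease $f$. Indeed, if $\Theta$ is a winding function, so is $\EE_\xi\Theta(X+\xi)$, and the square of its gradient is at most $\EE_\xi|\nabla\Theta(X+\xi)|^2$. In particular, the superfluid fraction of (\ref{PA}) is a nondecreasing function of $A$.

\begin{theorem}\label{th3}
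Divide the box into $M^3$ cubes of side $b=L/M$, and suppose that each cube contains a site. If $\sqrt A\geq200\,b$, the state (\ref{PA}) has
\beq
\frac{\rho_s}{\rho}\geq\frac{10^{-3}}{\rho b^3}\ .
\eeq
\end{theorem}

We shift the particles along a random loop and use a second moment estimate. Peres and Sly~\cite{PeS} used shifts along random paths in this way to show that deleting a point from a strongly perturbed lattice cannot be detected with certainty.

Let $Y=R+D$ be a random reference configuration, independent of $u$, with bounded steps and $w(Y)=1$. The law of $u$ is invariant under permutations, so every smooth winding function satisfies $\EE\,\Theta(Y+u)-\EE\,\Theta(R+u)=1$. Interpolating between $R$ and $Y$ and shifting the Gaussian integral, we get
\[
1=\int_0^1ds\,\EE\,[D\cdot\nabla\Theta(R+sD+u)]=\EE_u[J(u)\cdot\nabla\Theta(R+u)]\ ,
\qquad
J(u)=\EE_D\int_0^1ds\,D\,e^{sD\cdot u/A-s^2|D|^2/2A}\ .
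\]
Let $D'$ be an independent copy of $D$, and put $q=\sum_iD_i\cdot D_i'$. Gaussian integration gives $\EE|J|^2=\EE\int_0^1\!\int_0^1ds\,ds'\,q\,e^{ss'q/A}$. By the Cauchy--Schwarz inequality,
\beq\label{lower}
f\geq\frac{L^2}{N\,\EE\big[|q|\,e^{|q|/A}\big]}\ .
\eeq

In Appendix~\ref{app:D} we construct a random cycle with winding number one and $|D_i|^2\leq204\,b^2$. The number $I$ of sites common to two independent copies of it satisfies
\beq\label{moments}
\EE\binom Ij\leq\frac{84^{\,j-1}}{M}\ ,\qquad j\geq1\ .
\eeq
Put $\epsilon=1/168$. Then $|q|\leq204\,b^2I$, and $e^{204b^2/A}\leq1+\epsilon$ under the hypothesis of the theorem. Using $I(1+\epsilon)^{I-1}=\sum_jj\binom Ij\epsilon^{j-1}$, we obtain
\[
\EE\big[|q|e^{|q|/A}\big]\leq\frac{204\,b^2(1+\epsilon)}{M}\sum_{j\geq1}j\,2^{1-j}<\frac{10^3b^2}{M}\ .
\]
Since $L=Mb$ and $N=\rho M^3b^3$, Eq.~(\ref{lower}) proves the theorem.

Consider now any sequence of packings of volume fraction $\eta$, with $L\to\infty$, whose holes have bounded size. Theorems~\ref{th1} and~\ref{th3} and monotonicity imply that the state (\ref{PA}) has a critical Lindemann ratio
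\beq
\frac15\left(\frac{6\eta}{\pi}\right)^{1/3}\leq\ell_c<\infty\ .
\eeq
For $\ell<\ell_c$ one has $\rho_s/\rho\to0$, and for $\ell>\ell_c$ one has $\limsup\rho_s/\rho>0$. Having exactly one particle per site is therefore not enough to make a solid insulating.

\section{Conclusions}

For independent or moderately correlated Gaussian displacements, the bounds $0.282$ and $0.127$ of Ref.~\cite{BCFZ} can be replaced by zero. The proof uses only the minimum distance between the sites. No choice of amorphous structure can therefore produce superfluidity in the range (\ref{ell}), and many-body phases are effective in a glass as well as in a crystal. An insulating range persists for every power-law decay of the correlations. For independent displacements, it ends at a finite Lindemann ratio.

These results do not settle the case of real Helium. Condition (\ref{G}) is an assumption on the state, as is the Gaussian profile of~\cite{BCFZ}, and we have not derived it from an interatomic potential. In the presence of phonons, the constant $c_\gamma$ given by our proof is far too small to reach $\ell=0.167$. The constant in Theorem~\ref{th3} is also crude, and the corresponding Hamiltonian has many-body forces.

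Eq.~(\ref{master}) itself does not depend on (\ref{G}). Given equal-time configurations from a simulation, it can be evaluated by adding noise and solving an assignment problem. This offers a way to test a proposed superglass without any Gaussian approximation.

\appendix

\section{Total overlap of a packing}
\label{app:A}

Set $\sigma=1$ and $\alpha=1/8A_*=25/8$, and place one site at the origin. For any other site $p$ we have $|p|\geq1$, and therefore
\[
\int_{|z|<1/2}dz\,e^{-\alpha|p+z|^2}=e^{-\alpha|p|^2}\int_{|z|<1/2}dz\,e^{-\alpha|z|^2}\cosh(2\alpha\,p\cdot z)\geq e^{-\alpha|p|^2}e^{\alpha}U\ ,
\]
where $U$ is the value of the left hand side at $|p|=1$. Put $g=\int_{1/2}^\infty dy\,e^{-\alpha y^2}\simeq0.10593$ and $h=e^{-\alpha/4}\simeq0.45783$. Angular integration gives
\[
U=\frac\pi\alpha\int_{1/2}^{3/2}dy\,(1-y)e^{-\alpha y^2}\geq\frac\pi\alpha\Big(g-\frac h{2\alpha}\Big)\ .
\]
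The balls of radius $1/2$ around the sites $p$ are disjoint and lie in the region $|y|\geq1/2$. The integral of $e^{-\alpha|y|^2}$ over this region is $(\pi/\alpha)(h+2g)$. Summing over $p$, we find
\[
\lambda_*\leq e^{-\alpha}\,\frac{h+2g}{g-h/2\alpha}\leq0.04394\times\frac{0.6698}{0.0326}<\frac{10}{11}\ .
\]

\section{Symmetrized product of orbitals}
\label{app:B}

Let $p_Y(X)$ be the terms of the sum (\ref{perm}), normalized so that $\sum_Yp_Y=1$. The function $\Theta=\sum_Yp_Y\,w(Y)$ is a smooth winding function, with
\[
\nabla\Theta=\frac1{4A}\sum_{Y,Y'}p_Yp_{Y'}\,[w(Y)-w(Y')]\,(Y-Y')\ .
\]
We apply Jensen's inequality, multiply by $\Psi_0^2$ and integrate. Permutations and shifts act simply transitively on reference configurations, so we may fix $Y'=R$ and integrate over $\mathbb R^{3N}$. Treating the normalization in the same way gives
\[
\langle|\nabla\Theta|^2\rangle\leq\frac1{16A^2}\sum_Y\nu(Y)\,w(Y)^2\,|Y-R|^2\ ,
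\]
where $\nu(Y)\propto e^{-|Y-R|^2/8A}$ is a probability distribution. It describes a spatial random permutation~\cite{BU}. Erasing given disjoint cycles is an injective map, so they occur with $\nu$-probability at most $\prod_ce^{-K_c/8A}$.

Write $w(Y)^2|Y-R|^2=\sum_{c,c',c''}w_cw_{c'}K_{c''}$, and use $Ke^{-K/8A}\leq\kappa e^{-K/8B}$ with $\kappa=8AB/(B-A)$. The cycle $c''$ equals $c$, equals $c'$, or is disjoint from both. By (\ref{walks}) and the second inequality in (\ref{second}),
\[
f\leq\frac{L^2\kappa}{16NA^2}\Big(2+\frac{N\lambda_*}{1-\lambda_*}\Big)(S+S^2)\ .
\]
The prefactor is polynomial in $L$. It is absorbed by applying this estimate with a slightly smaller $B$, which increases $\mu$.

\section{Proof of Theorem~\ref{th2}}
\label{app:C}

Set $\sigma=1$ and $Q=4^{1/\gamma}\geq16$. It suffices to treat one small value of $A\leq1$, depending only on $\gamma$. Since $f\leq1$, we may assume $L\geq8Q$. Let $n$ be the largest integer with $8Q^n\leq L$, and put $s=2^{n-1}$. Then $s\geq L^{\gamma/2}/8$. We use (\ref{master}) with $a=A$.

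{\it Patterns.} We use a variant of the tree embeddings of R\'ath~\cite{Rath}. A pattern of level $0$ rooted at $z\in\mathbb Z^3$ is the set $\{z\}$. A pattern of level $k$ rooted at $z$ is the union of two patterns of level $k-1$. One is rooted at $z$, and the other at a point $z'\in\mathbb Z^3$ with $Q^k-1\leq|z'-z|\leq Q^k+1$.

By induction, a pattern of level $k$ lies within $2Q^k$ of its root. Its two halves are at least $Q^k-1-4Q^{k-1}\geq Q^{k-1}$ apart. A pattern $Z$ of level $n$ thus has $2s$ points and diameter at most $L/2$, so periodic and Euclidean distances agree on it. For each $z\in Z$,
\beq\label{sparse}
\sum_{z'\in Z}(1+|z-z'|)^{-\gamma}\leq1+\sum_{k\geq1}2^{k-1}Q^{-\gamma(k-1)}=3\ .
\eeq
The number of patterns with a given root obeys $\mathcal N_k\leq(3Q^k)^3\mathcal N_{k-1}^2$, with $\mathcal N_0=1$. Hence $\mathcal N_n\leq(3Q^2)^{6s}$.

Let $\Gamma$ be an unbounded connected curve, and let $z\in\mathbb Z^3$ be within distance $1$ of it. Then for each $k$ some pattern of level $k$ rooted at $z$ has all its points within distance $1$ of $\Gamma$. This follows by induction: $\Gamma$ has a point at distance $Q^k$ from $z$, and a nearest integer point can serve as $z'$.

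{\it The winding function.} Given displacements $v=(v_1,\dots,v_N)$, call $z\in\mathbb Z^3$ {\it bad} if
\[
|v_i|\geq[1+\dist(z,R_i)]/6\quad\text{for some }i\ .
\]
Call $v$ {\it regular} if every pattern of level $n$ rooted in $[-1,L+1]^3$ has fewer than $s$ bad points. A regular $v$ has all $|v_i|<L$, since otherwise every point would be bad.

Given $X$, each reference configuration $Y$ defines displacements of the sites by $v^Y_{\pi(i)}=r_i-Y_i$. We claim that if $v^Y$ and $v^{Y'}$ are both regular, then $w(Y)=w(Y')$.

In the periodic box, each site is the start of exactly one of the segments $[Y_i,Y_i']$ and the end of exactly one. These segments therefore form closed loops. If $w(Y)\neq w(Y')$, one loop winds around the box. It lifts to an unbounded curve $\Gamma$ meeting $[0,L]^3$, all of whose segments have length at least $1$. For such a segment, of length $d$, one of $|r_i-Y_i|$ and $|r_i-Y_i'|$ is at least $d/2$. An integer point within distance $1$ of the segment is within $1+d$ of both ends, and $(2+d)/6\leq d/2$. It is therefore bad for $v^Y$ or for $v^{Y'}$. A pattern along $\Gamma$ then has at least $s$ bad points for one of the two, which is a contradiction.

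We can thus define $W(X)=w(Y)$ if some $v^Y$ is regular, and $W(X)=\sum_i(r_i-R_i)^x/L$ otherwise. This is a winding function, and it always differs from $\sum_i(r_i-R_i)^x/L$ by at most $N$. In particular $\EE\,W(R+v)^4\leq CN^4$ by (\ref{G}), where $C$ denotes absolute constants. Since $W(R+v)=0$ for regular $v$, Eq.~(\ref{master}) and the Cauchy--Schwarz inequality give
\beq\label{irr}
f\leq\frac{CL^2N}{A}\,\text{Prob}(v\text{ is not regular})^{1/2}\ .
\eeq

{\it The probability.} If $v$ is not regular, some pattern contains a set $Z'$ of $s$ bad points. For each $z\in Z'$ there are then a label $i(z)$ and a direction $e_z\in\{\pm\hat x,\pm\hat y,\pm\hat z\}$ such that
\beq\label{ev}
e_z\cdot v_{i(z)}\geq h_z/11\ ,\qquad h_z=1+\dist(z,R_{i(z)})\ .
\eeq
Here we used $6\sqrt3<11$. Fix all these choices; the labels need not be distinct. Put
\[
F=\sum_{z\in Z'}h_z^{-1/2}\,e_z\cdot v_{i(z)}\ ,\qquad T=\sum_{z\in Z'}h_z^{1/2}\geq s\ .
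\]
The inequalities (\ref{ev}) imply $F\geq T/11$. By the triangle inequality,
\[
1+|z-z'|\leq h_zh_{z'}\,[1+\dist(R_{i(z)},R_{i(z')})]\ .
\]
Since $\gamma\leq1/2$, condition $G(2A,\gamma)$ and (\ref{sparse}) then give $\ln\EE e^{\theta F}\leq3As\,\theta^2$ for all $\theta$. Optimizing Markov's inequality, the probability that all the inequalities (\ref{ev}) hold is at most
\[
\exp\Big(-\frac{T^2}{1452\,As}\Big)\leq\prod_{z\in Z'}\exp\Big(-\frac{h_z^{1/2}}{1452\,A}\Big)\ .
\]
Summing over labels and directions gives at most $\delta^s$, where
\[
\delta=6\sup_z\sum_i\exp\Big(-\frac{[1+\dist(z,R_i)]^{1/2}}{1452\,A}\Big)\ .
\]
At most $(2r+1)^3$ sites lie within distance $r$ of any point. Hence $\delta\to0$ as $A\to0$, uniformly in $L$ and in the sites. Summing over roots, patterns and subsets $Z'$,
\[
\text{Prob}(v\text{ is not regular})\leq(L+3)^3\,\big[4(3Q^2)^6\delta\big]^s\ .
\]
Choose $A$ so that the square bracket is at most $e^{-32}$. The probability is then at most $(L+3)^3e^{-4L^{\gamma/2}}$. Since $N\leq2L^3$, Eq.~(\ref{irr}) proves the theorem.

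\section{Random loops with few intersections}
\label{app:D}

We need a closed analogue of the unpredictable paths of Benjamini, Pemantle and Peres~\cite{BPP}. Consider the circle of length $M$ and the scales $h_k=M2^{-k}$ with $k\geq1$ and $h_k\geq1/4$. For $0\leq l<2^k$, let $\tau_{kl}(t)$ be the triangular function of height $1$ and half-width $h_k$ centered at $lh_k$. Define the periodic function
\[
y(t)=y_0+\sum_{k,l}h_k^{3/4}\,\zeta_{kl}\,\tau_{kl}(t)\in\mathbb R^2\ .
\]
Here $y_0$ is uniform in $[0,M)^2$, the $\zeta_{kl}$ are uniform in $[0,1]^2$, and all are independent. Each level is a linear interpolation between values in $[0,h_k^{3/4}]$. Each component of $y$ therefore has slope at most $\sum_kh_k^{-1/4}\leq4^{1/4}/(1-2^{-1/4})<9$.

Mark one site in each cube, periodically. The cycle visits in order the marked sites of the cubes with integer coordinates $(t,\lfloor y(t)\rfloor)$, for $t=0,\dots,M$. The first $M$ of these are distinct in the box, and the last is the first shifted by $L\hat x$. So the winding number is one, and $|D_i|^2\leq(2^2+10^2+10^2)b^2=204\,b^2$.

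To prove (\ref{moments}), fix the second copy $y'$. The number $I$ counts the integer times on the circle at which $\lfloor y\rfloor=\lfloor y'\rfloor$ modulo $M$. List any $j$ distinct times as $t_1<\dots<t_j<t_1+M$, in such a way that the closing gap $t_1+M-t_j$ is the largest gap. For $p\geq2$ put $g_p=t_p-t_{p-1}$. Choose the scale with $g_p/4\leq h_k<g_p/2$, and at this scale a triangle whose center is nearest to $t_p$.

This triangle is at least $1/2$ at $t_p$, and vanishes beyond distance $3h_k/2<g_p$ from $t_p$. On the circle, all of $t_1,\dots,t_{p-1}$ are at least $g_p$ from $t_p$, so it vanishes at these times. In particular the chosen triangles are distinct.

Fix the coefficients of all other triangles. Reveal $y_0$ first, and then the chosen coefficients in the order $p=2,\dots,j$. The value $y(t_p)$ does not depend on the coefficients revealed after step $p$. A coincidence at $t_1$ has probability $M^{-2}$. At step $p\geq2$, the two components of $y(t_p)$ are conditionally independent and uniform on intervals of length between $h_k^{3/4}/2$ and $M$. A coincidence at $t_p$ thus has conditional probability at most $4h_k^{-3/2}\leq32\,g_p^{-3/2}$. Summing over the $M$ values of $t_1$ and over the gaps,
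\[
\EE\binom Ij\leq\frac1M\Big(32\sum_{g\geq1}g^{-3/2}\Big)^{j-1}\leq\frac{84^{\,j-1}}{M}\ .
\]

\end{document}
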